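\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\def\U{{\mathcal U}}
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\Cb{{\rm Cb}}
\def\aut{{\rm Aut}}
\def\VT{{\rm VT}}
\def\la{\langle}
\def\ra{\rangle}
\def\gm{{\mathfrak m}}
\def\gn{{\mathfrak n}}
\def\prf{\par\smallskip\noindent{\it Proof}. }
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{The canonical base property in separably closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the types of finite U-rank in a separably closed field of
finite degree of imperfection have the canonical base property. This was
known for very thin types, by work of Pillay and Ziegler. We obtain a
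stronger conclusion: the canonical base is internal, and not only almost
internal, to the constants, over the intersection of the two
algebraically closed sets involved. The same conclusion holds in
differentially closed fields of characteristic $0$. This answers two
questions of Chatzidakis. For thin types the proof makes no use of
Zariski geometries.
\end{abstract}

\section*{Introduction}

Let $b$ be the canonical base of a stationary type $tp(a/b)$, everything
being of finite rank. One thinks of $b$ as the parameter of a member of a
family of varieties, and of $a$ as a generic point of that member. Then
$tp(b/a)$ describes the members which pass through $a$, and the
{\em canonical base property} (CBP) says that it is almost internal to
types of rank $1$. Pillay \cite{P} extracted this property from theorems
of Campana and Fujiki, and it was named in \cite{MP}. Pillay and Ziegler
\cite{PZ} proved it for differentially closed fields and for existentially
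closed difference fields, in characteristic $0$. Chatzidakis \cite{C}
proved it for existentially closed difference fields of every
characteristic, and showed that it implies almost internality over
$\acl(a)\cap\acl(b)$. There are theories of finite rank in which it fails
\cite{HPP}.

Separably closed fields were left open. Let $\U$ be such a field, of
characteristic $p$ and finite non-zero degree of imperfection, and let
$k=\bigcap_n\U^{p^n}$. A type is {\em thin} if the Hasse derivatives of a
realisation generate an extension of finite transcendence degree of the
base. It is {\em very thin} if moreover this extension is separably
algebraic over a finitely generated one. The jet space method gives the
CBP for very thin types \cite[Proposition 6.3]{PZ}, and its extension by
Moosa and Scanlon \cite{MS} also requires separability. For difference
fields, Chatzidakis gets around this by showing that types analysable in
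a fixed field have the required separability \cite[3.4]{C}. The analogous
statement in $\U$ is false: some types analysable in $k$ are not very thin
\cite{PZ}. There are even thin types of rank $1$ which are not very thin
\cite{BK}.

Two questions are raised in \cite[2.13]{C}. Do the types of finite U-rank
in $\U$ have the CBP? In a differentially closed field, is the canonical
base internal to the constants over $\acl(a)\cap\acl(b)$, rather than
almost internal? We answer both positively.

\medskip\noindent
{\bf Theorem \ref{main}}. Work in a separably closed field of finite
non-zero degree of imperfection, or in a differentially closed field of
characteristic $0$ with finitely many commuting derivations. Let $k$ be
the field of constants. Let $A$ and $B$ be algebraically closed sets, one
of which has finite U-rank over $A\cap B$. Then the type of $\Cb(A/B)$
over $A\cap B$ is $k$-internal.

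\medskip
The main point in positive characteristic is that, although a thin type
need not be very thin, its canonical base is always very thin over
$A\cap B$. An argument with a single tangent vector shows that $\Cb(A/B)$
is very thin over $A$, and it is trivially very thin over $B$. We then
apply the following result on pure fields, in which ${}^s$ denotes the
separable closure.

\medskip\noindent
{\bf Theorem \ref{inter}}. Let $A$ and $B$ be algebraically closed fields
of characteristic $p$, inside a common algebraically closed field, and of
finite transcendence degree over $C=A\cap B$. For every finite tuple $c$
there is a finite tuple $d$ such that $A(c)^s\cap B(c)^s\subseteq C(d)^s$.

\medskip
For thin types, our proof needs only field theory and basic stability
theory. It therefore gives a direct proof of the dichotomy for thin types
of rank $1$, which is the step in Hrushovski's proof of the function field
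Mordell--Lang conjecture \cite{H} that relies on Zariski geometries
\cite{HZ}. Earlier proofs of that conjecture which avoid Zariski
geometries \cite{R,BBP} go through the Manin--Mumford conjecture instead.
To pass from thin types to all types of finite rank we quote two known
results, stated in \ref{facts}.

Section 1 fixes the setting and proves Theorem \ref{inter}. Section 2
shows that canonical bases of thin types are very thin. Section 3 proves
Theorem \ref{main}. Section 4 gives applications, and examples concerning
the hypotheses.

Several ideas are borrowed. The use of horizontal bases in infinitesimal
neighbourhoods is that of \cite{PZ}. The deformations of Section 3 are a
version of the differential arcs of \cite{MPS}. Propagating internality
along chains goes back to Campana; see \cite{MP}. The importance of the
base $A\cap B$ was recognised in \cite{C}, and our Lemma \ref{vt}(2) is an
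analogue for very thin types of \cite[2.4]{C}, which is deduced there from
the CBP.

\section{Results on fields and canonical bases}

\begin{para}\label{sett}{\bf Setting}.
Fix an integer $e\geq1$. We let $\U$ be a sufficiently saturated and
homogeneous structure of one of the following two kinds.
\begin{itemize}
\item A separably closed field of characteristic $p>0$, with a $p$-basis
$t=(t_1,\ldots,t_e)$ named by constants. The Hasse derivations $D_\alpha$,
$\alpha\in{\mathbb N}^e$, are determined by requiring that $D_0$ be the
identity and that $x\mapsto\sum D_\alpha(x)s^\alpha$ be a ring
homomorphism $\U\to\U[[s_1,\ldots,s_e]]$ sending $t_i$ to $t_i+s_i$. They
are definable.
\item A differentially closed field of characteristic $0$ with commuting
derivations $\partial_1,\ldots,\partial_e$. We put
$D_\alpha=\partial^\alpha/\alpha!$.
\end{itemize}
In both cases
$$D_\alpha(xy)=\sum_{\beta+\gamma=\alpha}D_\beta(x)D_\gamma(y),\qquad
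D_\alpha D_\beta=\binom{\alpha+\beta}{\alpha}D_{\alpha+\beta}.\eqno(*)$$
The field of {\em constants} $k$ is the common kernel of the $D_\alpha$,
$\alpha\neq0$.

In characteristic $p$, the letter $q$ denotes a power of $p$, and
$\alpha<q$ means that all coordinates of $\alpha$ are less than $q$. We
have $D_{q\alpha}(x^q)=D_\alpha(x)^q$, and $D_\alpha(x^q)=0$ if
$\alpha\notin q{\mathbb N}^e$. The common kernel of the $D_\alpha$ with
$0\neq\alpha<q$ is $\U^q$, so that $k=\bigcap_q\U^q$. If $\alpha,\beta<q$,
then either $\alpha+\beta<q$ or $p$ divides $\binom{\alpha+\beta}{\alpha}$.

A {\em $D$-field} is a subfield of $\U$ stable under all the $D_\alpha$,
and $C\la a\ra$ is the $D$-field generated by $C$ and $a$. We write $L^s$
and $L^{alg}$ for the separable and algebraic closures of a field $L$, and
$I(a/L)$ for the ideal of polynomials over $L$ vanishing at $a$. To avoid
confusion with the field-theoretic notion, a small set $A$ with
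$A=\acl(A)$ is simply called {\em closed}. The following facts are
standard; see \cite{D,Z,Mc}, and \cite{P2} for stability theory.
\begin{enumerate}
\item The theory of $\U$ is stable and eliminates imaginaries. If $L$ is
a $D$-field, so is $L^s$. If $L$ is a $D$-field, containing $t$ in
characteristic $p$, then $\dcl(L)$ is the set of elements of $\U$ purely
inseparable over $L$, and $\acl(L)=\U\cap L^{alg}$.
\item If $C$ is closed, then $\U$ is a regular extension of $C$. Two
definably closed sets containing $C$ are independent over $C$ if and only
if they are linearly disjoint over $C$.
\item Let $A$ be definably closed and $B$ be closed. The canonical base
$\Cb(A/B)$ is the definable closure of the fields of definition of the
ideals $I(a/B)$, for $a$ a finite tuple in $A$. Equivalently, it is the
smallest definably closed $F\subseteq B$ such that the compositum $AF$ is
linearly disjoint from $B$ over $F$.
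\item The canonical base of a stationary type lies in the definable
closure of a Morley sequence of that type. If $C\subseteq B$ and
$U(A/C)<\omega$, then $\Cb(A/B)$ is algebraic over $C$ and finitely many
$B$-conjugates of $A$.
\end{enumerate}
\end{para}

\begin{para}\label{defs}{\bf Internality, thinness and the CBP}.
Let $C$ be closed. The type $tp(A/C)$ is {\em $k$-internal} if there is a
small set $S\supseteq C$ with $S\ind_CA$ and $A\subseteq\dcl(Sk)$. With
$\acl$ in place of $\dcl$, it is {\em almost $k$-internal}. Both
properties pass to all extensions and to non-forking restrictions.

We say that $A$ is {\em thin} over $C$ if $\acl(CA)$ has finite
transcendence degree over $C$. Thinness passes to extensions, to
non-forking restrictions and to finite unions, and it is transitive in
towers. By \ref{sett}(2), it implies that $U(A/C)$ is finite.

The CBP for types of finite rank \cite[1.7]{C} is the assertion that, if
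$A$ and $B$ are closed and of finite rank over $A\cap B$, then the type of
$\Cb(A/B)$ over $A$ is almost internal to the family of types of rank $1$.
The generic type of $k$ belongs to this family.
\end{para}

\medskip
The next three lemmas are essentially known. A {\em $D$-module} is a
finite-dimensional $\U$-vector space with additive operators $D_\alpha$
such that $D_0$ is the identity and $(*)$ holds for $x$ a scalar and $y$ a
vector. A vector is {\em horizontal} if it is killed by all the
$D_\alpha$, $\alpha\ne0$.

\begin{para}\label{dmod}{\bf Lemma} (see \cite{PZ}).
Every $D$-module has a basis of horizontal vectors. A surjective morphism
of $D$-modules is surjective on horizontal vectors.

\prf In characteristic $0$, the first assertion is the existence of a
fundamental matrix for an integrable linear system. In characteristic $p$,
fix $q$ and put $\pi(v)=\sum_{\alpha<q}(-t)^\alpha D_\alpha v$. Expanding
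by $(*)$ and using the binomial theorem gives
$$D_\gamma\pi(v)=0\quad(0\neq\gamma<q),\qquad
v=\sum_{\alpha<q}t^\alpha\pi(D_\alpha v).$$
So for each $q$ there is a basis killed by the $D_\gamma$,
$0\neq\gamma<q$, and saturation gives a horizontal basis.

The horizontal vectors are then the $k$-linear combinations of this basis.
Hence a $k$-space of horizontal vectors which spans the module contains
all of them. This gives the second assertion.\qed
\end{para}

\begin{para}\label{mutual}{\bf Lemma} (compare \cite[1.10]{C}).
Let $A,B$ be closed, and put $C=A\cap B$, $E=\Cb(B/A)$, $F=\Cb(A/B)$,
$\bar E=\acl(E)$, $\bar F=\acl(F)$. Then
$E\cap F=\bar E\cap\bar F=C$, and
$$F=\Cb(E/\bar F)=\Cb(\bar E/\bar F),\qquad
E=\Cb(F/\bar E)=\Cb(\bar F/\bar E).$$
If one of $A,B$ is thin [resp.\ of finite rank] over $C$, then so are both
$E$ and $F$.

\prf The first assertion follows from \ref{sett}(3), and the last from
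\ref{sett}(4). Let $F_1=\Cb(E/B)\subseteq F$. Since $A$ and $EB$ are
linearly disjoint over $E$, the fields $AF_1$ and $EB$ are linearly
disjoint over $EF_1$. Also $EF_1$ and $B$ are linearly disjoint over
$F_1$. Hence $AF_1$ and $B$ are linearly disjoint over $F_1$, and
$F_1=F$. As $E\subseteq\bar E\subseteq A$, we also have
$\Cb(\bar E/B)=F$. Since $A\ind_{\bar F}B$, we may replace $B$ by $\bar F$
in these canonical bases. The equalities for $E$ follow by symmetry.\qed
\end{para}

\begin{para}\label{chain}{\bf Lemma}.
Let $M$ be a sufficiently saturated and homogeneous model of a stable
theory which eliminates imaginaries. Let $A,B$ be algebraically closed
subsets, $C=A\cap B$, and assume $U(A/C)<\omega$. Then the group $\Gamma$
generated by $\aut(M/A)$ and $\aut(M/B)$ contains some $g$ with
$gA\ind_CA$.

\prf Take $g\in\Gamma$ with $U(gA/AB)$ maximal, and $h\in\aut(M/A)$ with
$hgA\ind_AB$. Then $U(gA/A)=U(hgA/AB)\leq U(gA/AB)$, so $gA\ind_AB$. In
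the same way $gA\ind_BA$. Hence $\Cb(gA/\acl(AB))\subseteq A\cap B=C$.\qed
\end{para}

\begin{para}\label{pb}{\bf Notation and $p$-bases}.
The rest of this section is pure field theory. All fields are small
subfields of a large algebraically closed field of characteristic $p>0$,
for instance $\U^{alg}$. We write
$$H\preceq L\quad\hbox{if}\quad H\subseteq L(c)^s
\hbox{ for some finite tuple }c.$$
This relation is reflexive and transitive. We write $H\sim L$ if
$H\preceq L\preceq H$.

We use the following facts \cite[\S26]{M}. If $L/C$ is separable and of
finite transcendence degree, then a $p$-basis $z$ of $L$ over $C$ is
algebraically independent over $C$, hence finite. The $dz_i$ form a basis
of the module of differentials $\Omega_{L/C}$, and $L=CL^q[z]$ for all
$q$. If $L/C$ is finitely generated and $L=CL^p$, then $L\subseteq C^s$.
\end{para}

\begin{para}\label{bdd}{\bf Lemma}.
\begin{enumerate}
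\item If $L\subseteq H$ and $H\preceq L$, then $H\subseteq L(h)^s$ for
some finite tuple $h$ in $H$.
\item If $H$ and $L$ are linearly disjoint over a common subfield $C$, and
$H\preceq L$, then $H\preceq C$.
\item If $A=A^{alg}$ and $y$ is a finite tuple, then
$\bigcap_q(A(y)^s)^q=A$.
\end{enumerate}

\prf (1) Let $H\subseteq L(c)^s$, let $h_0$ be a transcendence basis of
$H$ over $L$, and let $P=L(h_0)^s$. The elements of $PH$ are purely
inseparable over $P$ and separable over $P(c)$, so they lie in $P(c)$.
Hence $PH$ is finitely generated over $P$. Take a finite $h\supseteq h_0$
in $H$ with $PH=P(h)$.

(2) By (1) applied to $LH$, we have $H\subseteq L(h)^s$ for some finite
$h$ in $H$. The fields $H$ and $L(h)$ are linearly disjoint over $C(h)$.
So the minimal polynomial over $L(h)$ of an element of $H$ has its
coefficients in $C(h)$, and $H\subseteq C(h)^s$.

(3) If $x$ lies in the intersection, then
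$A(x^{1/p^\infty})\preceq A$. By (1), $A(x^{1/p^\infty})$ is separable
over some $A(x^{1/q})$. This is impossible if $x$ is transcendental over
$A$.\qed
\end{para}

\begin{para}\label{desc}{\bf Lemma}.
Let $C\subseteq A$ be algebraically closed fields, with $A$ of finite
transcendence degree over $C$. If $C\subseteq H$ and $H\preceq A$, then
$H\sim H_A$ for some field $H_A$ with $C\subseteq H_A\subseteq A$.

\prf The field $H$ has finite transcendence degree over the perfect field
$C$. So there is a finite tuple $h$ with $H=H^q[h]$ for all $q$. Take a
finite $c\supseteq h$ with $H\subseteq A(c)^s$, and a separating
transcendence basis $y$ of $A(c)$ over $A$. Take a finite tuple $x$ in
$A$, containing a transcendence basis of $A$ over $C$, such that $c$ is
separably algebraic over $C(x,y)$. Put
$$A_0=C(x)^s,\qquad N=A_0(y)^s,\qquad N_q=A_0N^q.$$
Then $A/A_0$ is purely inseparable and $N/A_0$ is separable, so these two
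extensions are linearly disjoint. Their compositum is algebraic over $N$,
hence separably closed. Thus
$$H\subseteq A(y)^s=NA=N\otimes_{A_0}A.$$

Since $H$ is algebraic over $N$, the field $W=NH$ is the $N$-subspace of
$N\otimes_{A_0}A$ spanned by $H$. As $h$ is in $N$, it is also spanned by
$H^q$, and $H^q\subseteq N_q\otimes_{A_0}A$. So the subspace $W$ is
defined over $N_q$ for every $q$, and its smallest field of definition
over $A_0$ is contained in $\bigcap_qN_q$. Because $A$ is perfect,
$N_q\subseteq(NA)^q$. By \ref{bdd}(3),
$\bigcap_qN_q\subseteq N\cap A=A_0$.

Therefore $W$ is spanned over $N$ by the field $H_A=W\cap A$, which
contains $A_0$. This gives $H\subseteq H_A(y)^s$, while
$H_A\subseteq NH\subseteq H(x,y)^s$.\qed
\end{para}

\begin{para}\label{inter}{\bf Theorem}.
Let $A$ and $B$ be algebraically closed fields of finite transcendence
degree over $C=A\cap B$. If $H\preceq A$ and $H\preceq B$, then
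$H\preceq C$.

\prf Replacing $H$ by $HC$, we may assume $C\subseteq H$. Take $H_A$ and
$H_B$ as in \ref{desc}. The automorphisms $g$ of the ambient algebraically
closed field such that $gH\sim H$ form a group. If $g$ fixes $A$
pointwise, then $gH\sim gH_A=H_A\sim H$, and similarly for $B$. By
\ref{chain}, this group contains some $g$ fixing $C$ such that $gA$ and
$A$ are linearly disjoint over $C$. Now $H_A\sim gH\preceq gA$. Since
$H_A\subseteq A$, Lemma \ref{bdd}(2) gives $H_A\preceq C$.\qed
\end{para}

\section{Canonical bases of thin types are very thin}

In this section $\U$ has characteristic $p>0$.

\begin{para}\label{vtdef}{\bf Definition}.
For $C$ closed, let
$$\VT(C)=\{x\in\U\mid C\la x\ra\preceq C\}.$$
By \ref{bdd}(1), a finite tuple has very thin type over $C$ exactly when
its coordinates lie in $\VT(C)$. The set $\VT(C)$ is not small. It is
invariant under $\aut(\U/C)$.
\end{para}

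\begin{para}\label{vt}{\bf Lemma}.
\begin{enumerate}
\item If $C$ is closed, then $C\subseteq\VT(C)=\acl(\VT(C))$.
\item If $E$ and $F$ are closed and thin over $C=E\cap F$, then
$\VT(E)\cap\VT(F)=\VT(C)$.
\end{enumerate}

\prf (1) If $a$ is a finite tuple in $\VT(C)$, then $C\la a\ra^s$ is a
$D$-field and $C\la a\ra^s\preceq C$. So $\VT(C)$ is a separably closed
$D$-field containing $C$. Suppose that $x\in\U$ and
$C\la x^p\ra\subseteq C(c)^s$. Since $D_\alpha(x)^p=D_{p\alpha}(x^p)$ and
$C^{1/p}=C(t^{1/p})$, we get $C\la x\ra\subseteq C(t^{1/p},c^{1/p})^s$.
Thus $x\in\VT(C)$, and we conclude by \ref{sett}(1).

(2) Clearly $\VT(C)$ is contained in the intersection. Conversely, let
$x\in\VT(E)\cap\VT(F)$. As $E$ and $F$ are separably closed, their
algebraic closures are their perfect hulls, so
$E^{alg}\cap F^{alg}=C^{alg}$. Theorem \ref{inter} gives
$C\la x\ra\preceq C^{alg}$. The fields $C\la x\ra$ and $C^{alg}$ are
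linearly disjoint over $C$, so $C\la x\ra\preceq C$ by \ref{bdd}(2).\qed
\end{para}

\medskip
The tangent space of a thin type may have smaller dimension than the type
itself. We will only need to know that it is not zero.

\begin{para}\label{tangent}{\bf Lemma}.
Let $F$ be closed, and let $a$ be a finite tuple, thin over $F$ and not
contained in $F$. Then there is an $F$-derivation
$\delta:F\la a\ra\to\U$ which commutes with all the $D_\alpha$ and
satisfies $\delta(a)\neq0$.

\prf Let $L=F\la a\ra$. We first show that $L\neq FL^p$. The field
$L_q=F(D_\alpha a\mid\alpha<q)$ is stable under the $D_\alpha$ with
$\alpha<q$, and hence so is $F(L_q)^p$. If $L=FL^p$, then $a$ lies in
$F(L_q)^p$ for some $q$, and therefore $L_q=F(L_q)^p$. As $L_q$ is finitely
generated over $F$, this forces $L_q\subseteq F^s=F$, a contradiction.

By \ref{pb}, $\Omega_{L/F}$ is therefore non-zero and finite-dimensional.
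Let the $D_\alpha$ act on $\U\otimes_FL$ by the Leibniz rule, and let
$\gm$ be the kernel of the multiplication map $\U\otimes_FL\to\U$. Then
$\gm/\gm^2\simeq\U\otimes_L\Omega_{L/F}$ is a non-zero $D$-module. It is
spanned by the image of the $F$-derivation
$d:x\mapsto1\otimes x-x\otimes1$, and $d$ commutes with the $D_\alpha$.

Choose a horizontal basis of $\gm/\gm^2$, and let $\delta(x)$ be the first
coordinate of $dx$. Then $\delta$ is a non-zero $F$-derivation commuting
with the $D_\alpha$. If $\delta(a)$ were $0$, then $\delta$ would vanish
on all the $D_\alpha a$, and so on $L$.\qed
\end{para}

\begin{para}\label{overE}{\bf Proposition}.
Let $E$ and $F$ be closed and thin over $C=E\cap F$. Then
$\Cb(E/F)\subseteq\VT(E)$.

\prf Let $K=\acl(EF)$, which has finite transcendence degree over $C$.
Let $E'=K\cap\VT(E)$. By \ref{vt}(1), $E'$ is closed and contains $E$. It
is enough to show that $E'$ and $F$ are linearly disjoint over the closed
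set $E'\cap F$, for then $\Cb(E/F)\subseteq E'\cap F$.

Suppose they are not. Take a minimal subset of $F$ which is linearly
independent over $E'\cap F$ and dependent over $E'$. It gives a relation
$$b_0=a_1b_1+\cdots+a_mb_m,$$
where the $b_j$ are in $F$, the elements $b_1,\ldots,b_m$ are linearly
independent over $E'$, and the tuple $a=(a_1,\ldots,a_m)$ is in $E'$ but
not in $F$. Take $\delta$ as in \ref{tangent}, and put $\xi=\delta(a)$.
Applying $\delta$ to the relation, we get
$$\xi_1b_1+\cdots+\xi_mb_m=0,\qquad\xi\neq0.\eqno(**)$$

\smallskip\noindent
{\bf Claim}. The tuple $\xi$ is in $\VT(E)$.

The field $L=C\la a\ra$ is contained in $K$, so it has a finite $p$-basis
$z$ over $C$. The restriction of $\delta$ to $L$ is a $C$-derivation,
hence takes its values in $\sum_iL\,\delta(z_i)$. Since
$D_\alpha\xi=\delta(D_\alpha a)$, we obtain
$$E\la\xi\ra\subseteq E\la a\ra(\delta(z)).$$
But $E\la a\ra\preceq E$, because $a$ is in $E'$. This proves the claim.

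\smallskip
All $K$-conjugates of $\xi$ are then in $\VT(E)$. By \ref{sett}(4) and
\ref{vt}(1), $\Cb(\xi/K)\subseteq K\cap\VT(E)=E'$. Hence $E'(\xi)$ and $K$
are linearly disjoint over $E'$. So $b_1,\ldots,b_m$ are linearly
independent over $E'(\xi)$, which contradicts $(**)$.\qed
\end{para}

\begin{para}\label{verythin}{\bf Theorem}.
Let $E$ and $F$ be closed and thin over $C=E\cap F$. Then
$\Cb(E/F)\subseteq\VT(C)$.

\prf We have $\Cb(E/F)\subseteq F\subseteq\VT(F)$, and
$\Cb(E/F)\subseteq\VT(E)$ by \ref{overE}. Apply \ref{vt}(2).\qed
\end{para}

\section{Separably closed fields have the CBP}

The characteristic is again arbitrary. Theorem \ref{verythin} and
\cite{PZ} would already give the CBP for thin types. To get internality
over $A\cap B$, we attach to a very thin set $E$ a field $J(E)$, generated
by the Taylor coefficients of all its deformations. We then show that two
sets which are canonical bases of each other have the same field $J$. Up
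to \ref{transfer}, we fix a closed set $C$.

\begin{para}\label{deform}{\bf Deformations}.
Let $u$ be a finite tuple of indeterminates. Put $\U\{u\}=\U[[u]]$ in
characteristic $0$, and $\U\{u\}=\bigcup_q\U[[u^{1/q}]]$ in characteristic
$p$. The $D_\alpha$ act on this local ring coefficient by coefficient. A
{\em deformation} of a $D$-field $L\supseteq C$ is a ring homomorphism
$\tau:L\to\U\{u\}$, for some $u$, which is the identity on $C$, commutes
with the $D_\alpha$, and is such that $\tau(x)$ has constant term $x$ for
all $x\in L$.
\end{para}

\begin{para}\label{extend}{\bf Lemma}.
Let $\tau:L\to\U\{u\}$ be a deformation.
\begin{enumerate}
\item It extends uniquely to a deformation $\acl(L)\to\U\{u\}$. If $a$ is
a finite tuple in $\acl(L)$, then this extension maps $C(a)^s$ into
$\U[[u^{1/q}]]$ for some $q$ (with $q=1$ in characteristic $0$).
\item Let $L$ and $J\supseteq C$ be definably closed, $J$ not necessarily
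small. The set of $x\in L$ such that $\tau(x)$ has all its coefficients in
$J$ is definably closed.
\end{enumerate}

\prf (1) By Hensel's lemma, $\tau$ extends uniquely to a homomorphism on
$L^s$ with the required constant terms. The two homomorphisms
$$x\mapsto\sum\tau(D_\alpha x)s^\alpha,\qquad
x\mapsto\sum D_\alpha(\tau x)s^\alpha$$
from $L^s$ to the local ring $\U\{u\}[[s]]$ agree on $L$, and agree modulo
the maximal ideal. A simple root has at most one lift, so they are equal.
Thus the extension commutes with the $D_\alpha$.

In characteristic $p$, let $x\in\U$ with $x^q\in L^s$. The $D_\alpha$ with
$0\neq\alpha<q$ kill $x^q$, hence kill the coefficients of $\tau(x^q)$.
These coefficients are therefore in $\U^q$, and we must put
$\tau(x)=\tau(x^q)^{1/q}\in\U\{u\}$. This extension commutes with the
$D_\alpha$, because $D_\alpha(y)^q=D_{q\alpha}(y^q)$ in both rings.

Finally, choose $q$ with $\tau(a)$ in $\U[[u^{1/q}]]$. This ring contains
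$\tau(C(a))$, since a series with non-zero constant term is invertible. It
contains $\tau(C(a)^s)$ by Hensel's lemma.

(2) The set in question is a $D$-field containing $C$. In characteristic
$p$, it contains $x\in\U$ whenever it contains $x^p$. Use
\ref{sett}(1).\qed
\end{para}

\begin{para}\label{lift}{\bf Lemma}.
Let $C\subseteq M\subseteq L$ be $D$-fields, and let $z=(z_1,\ldots,z_r)$
be a separating transcendence basis of $L$ over $M$.
\begin{enumerate}
\item Every deformation $\rho:M\to\U[[u]]$ extends to a deformation
$\tau:L\to\U[[u,v]]$, where $v=(v_1,\ldots,v_r)$, such that $\tau(z)$ is
algebraically independent over $\U[[u]]$.
\item Suppose $M=C$. Then $L$ has a deformation $\tau$ such that, for
every deformation $\tau'$ of $L$ and every $x\in L$, the coefficients of
$\tau'(x)$ are $k$-linear combinations of those of $\tau(x)$.
\end{enumerate}

\prf (1) Let $R=\U[[u]]\otimes_ML$, where $M$ acts on the first factor
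through $\rho$. We view $R$ as a $\U$-algebra through the first factor.
Since $\rho$ commutes with the $D_\alpha$, they act on $R$ by the Leibniz
rule. Let $\gn$ be the kernel of the map $R\to\U$,
$f\otimes x\mapsto f(0)x$. Its powers are stable under the $D_\alpha$.

Put $Z_i=1\otimes z_i-z_i\otimes1$. Let $T$ be a local $\U[[u]]$-algebra
with residue field $\U$ and nilpotent maximal ideal. As $L$ is separably
algebraic over $M(z)$, Hensel's lemma shows that lifting $R\to\U$ to a
morphism of $\U[[u]]$-algebras $R\to T$ amounts to choosing the images of
the $Z_i$ freely in the maximal ideal of $T$. Hence
$R/\gn^m=\U[[u,Z]]/(u,Z)^m$ for all $m$, and
$$\hat R=\varprojlim R/\gn^m=\U[[u,Z]].$$

Each $\gn/\gn^m$ is a $D$-module, in which the $u_i$ are horizontal. By
\ref{dmod}, we can complete $u$ to a horizontal basis of $\gn/\gn^2$, and
lift the new basis vectors step by step to horizontal elements
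$v_1,\ldots,v_r$ of $\hat R$. Then $\hat R=\U[[u,v]]$. The $D_\alpha$ are
continuous and $u,v$ are horizontal, so the $D_\alpha$ act on $\U[[u,v]]$
coefficient by coefficient. Thus $\tau(x)=1\otimes x$ is a deformation
extending $\rho$, and $\tau(z)=z+Z$ is algebraically independent over
$\U[[u]]$.

(2) Take $\tau$ as in (1), with $u$ empty. By \ref{extend}(1), after
renaming the indeterminates, $\tau'$ has its values in some $\U[[w]]$. The
map $f\otimes x\mapsto f\tau'(x)$ from $R$ to $\U[[w]]$ commutes with the
$D_\alpha$ and sends $\gn$ into $(w)$. So it extends continuously to
$\hat R$, and sends each $v_i$ to a horizontal series without constant
term. Horizontal series have their coefficients in $k$, and $\tau'(x)$ is
obtained by substituting these series for $v$ in $\tau(x)$.\qed
\end{para}

\begin{para}\label{J}{\bf The field $J(E)$}.
Let $E\supseteq C$ be definably closed. We call $E$ {\em very thin} over
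$C$ if it is thin over $C$ and, in characteristic $p$, contained in
$\VT(C)$. Assume that this is the case.

A finite tuple $a$ in $E$ is {\em good} if $E\subseteq C(a)^{alg}$ and
$C(a)^s$ is a $D$-field. Every finite tuple $a_0$ in $E$ is contained in a
good one. Indeed, we may assume that $a_0$ contains a transcendence basis
of $E$ over $C$, which suffices in characteristic $0$. In characteristic
$p$, Lemma \ref{bdd}(1) gives a finite $a\supseteq a_0$ in $C\la a_0\ra$
with $C(a)^s=C\la a_0\ra^s$.

Let $J(E)$ be the definable closure of $k$ together with all coefficients
of all the series $\tau(x)$, for $x\in E$ and $\tau$ a deformation of $E$.
Then $E\subseteq J(E)$, and $gJ(E)=J(gE)$ for $g\in\aut(\U/C)$.
\end{para}

\begin{para}\label{small}{\bf Lemma}.
If $E$ is very thin over $C$, then $J(E)\subseteq\dcl(Sk)$ for some small
set $S$.

\prf Let $a$ be a good tuple in $E$. Since $C(a)/C$ is separable,
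\ref{lift}(2) applies to $C(a)^s$ and gives a deformation $\tau_a$. Let
$S$ consist of the coefficients of the series in $\tau_a(a)$, for all good
$a$. Any deformation $\tau'$ of $E$ extends to $\acl(E)$, and so induces a
deformation of $C(a)^s$. The coefficients of $\tau'(a)$ therefore lie in
the $k$-span of $S$.\qed
\end{para}

\begin{para}\label{transfer}{\bf Proposition}.
Let $E$ and $F$ be very thin over $C$, let $\bar F=\acl(F)$, and assume
that $F=\Cb(E/\bar F)$. Then $J(F)\subseteq J(E)$.

\prf Put $J=J(E)$. Let $\rho$ be a deformation of $F$, which we extend to
$\bar F$. Let $a$ be a good tuple in $E$, and let $b_0$ be a finite tuple
generating the field of definition of $I(a/\bar F)$. By \ref{sett}(3),
$F$ is the definable closure of these tuples $b_0$ as $a$ varies. By
\ref{extend}(2), it is therefore enough to show that $\rho(b_0)$ has its
coefficients in $J$.

Let $b\supseteq b_0$ be a good tuple in $F$. The fields $M=C(b)^s$ and
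$L=M(a)^s$ are $D$-fields. The ideal $I(a/\bar F)$ is absolutely prime and
defined over $M$, so $M(a)/M$ is regular. Let $z$ be a separating
transcendence basis of $M(a)$ over $M$, chosen among the coordinates of
$a$, and let $r$ be its length. After renaming the indeterminates, we have
$\rho(M)\subseteq\U[[u]]$. Extend $\rho|_M$ to $\tau:L\to\U[[u,v]]$ as in
\ref{lift}(1). Since $E\subseteq\acl(L)$, $\tau$ induces a deformation of
$E$. Hence
$$\tau(a)\hbox{ is a tuple in }J[[u,v]].$$
Let $Q$ and $Q_0$ be the fraction fields of $\U[[u]]$ and $J[[u]]$. View
$\tau(a)$ as a tuple in $Q[[v]]$, and let $I\subseteq Q[X]$ be its ideal
over $Q$. We describe $I$ in two ways.

First, $I$ contains the ideal generated by $\rho(I(a/M))$, which is prime
of dimension $r$ because $M(a)/M$ is regular. Since $\tau(z)$ is
algebraically independent over $Q$, the prime ideal $I$ has dimension at
least $r$. The two ideals are therefore equal. So the field of definition
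of $I$ is generated by $\rho(b_0)$.

Second, for each monomial $X^\mu$ write
$\tau(a)^\mu=\sum_\beta f_{\mu\beta}v^\beta$, with
$f_{\mu\beta}\in J[[u]]$. A polynomial $\sum c_\mu X^\mu$ over $Q$ belongs
to $I$ if and only if $\sum_\mu c_\mu f_{\mu\beta}=0$ for all $\beta$.
These are linear equations over $Q_0$, so $I$ is defined over $Q_0$.

Thus each coordinate $f$ of $\rho(b_0)$ lies in $Q_0\cap\U[[u]]$. Write
$hf=h'$ with $h,h'\in J[[u]]$ and $h\neq0$. Let $\pi:\U\to J$ be a
$J$-linear projection, and apply it to coefficients. We get
$h\pi(f)=h'$, whence $f=\pi(f)\in J[[u]]$.\qed
\end{para}

\begin{para}\label{thin}{\bf Theorem}.
Let $A$ and $B$ be closed, and assume that one of them is thin over
$C=A\cap B$. Then $tp(\Cb(A/B)/C)$ is $k$-internal.

\prf Let $E,F,\bar E,\bar F$ be as in \ref{mutual}, so that
$F=\Cb(A/B)$. These sets are thin over $C$. Hence $E$ and $F$ are very
thin over $C$: in characteristic $p$ this is Theorem \ref{verythin},
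applied to $\bar E$ and $\bar F$ in both orders. By \ref{mutual} and
\ref{transfer}, $J(E)=J(F)$.

This field $J$ is thus invariant under $\aut(\U/\bar E)$ and under
$\aut(\U/\bar F)$, hence under the group $\Gamma$ which they generate. By
\ref{small}, $J\subseteq\dcl(Sk)$ for some small $S\supseteq\bar F$. By
\ref{chain}, there is $g\in\Gamma$ with $gF\ind_C\bar F$. Composing $g$
with an element of $\aut(\U/\bar F)$, we may also assume
$gF\ind_{\bar F}S$. Then
$$gF\ind_CS\qquad\hbox{and}\qquad gF\subseteq gJ=J\subseteq\dcl(Sk).$$
As $g$ fixes $C$ pointwise, $tp(F/C)$ is $k$-internal.\qed
\end{para}

\begin{para}\label{facts}{\bf Facts}.
Types of finite rank need not be thin. To treat them we use two known
results.
\begin{enumerate}
\item A stationary type of U-rank $1$ in $\U$ which is not one-based is
non-orthogonal to the generic type of $k$. In characteristic $p$ this is
due to Hrushovski \cite{H} for thin types and to Delon \cite{D} in
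general, and uses \cite{HZ} and Messmer's description of definable fields;
see also \cite{BD} and \cite[2.13]{C}. In characteristic $0$, see
\cite{PZ} for $e=1$ and \cite[Theorem 3.1]{LS} for all $e$.
\item Let $E$ and $F$ be closed and of finite U-rank over $C=E\cap F$,
with $E=\acl(\Cb(F/E))$ and $F=\acl(\Cb(E/F))$. Then $tp(E/C)$ and
$tp(F/C)$ are analysable, in finitely many steps, in the family of types
of U-rank $1$ which are not one-based. This is contained in
\cite[1.16]{C}, which applies to $\U$ by \cite[2.13]{C}. See \cite{PW}
for a treatment in arbitrary simple theories.
\end{enumerate}
\end{para}

\begin{para}\label{main}{\bf Theorem}.
Let $A$ and $B$ be closed, and assume that one of them has finite U-rank
over $C=A\cap B$. Then $tp(\Cb(A/B)/C)$ is $k$-internal. In particular,
the types of finite U-rank in $\U$ have the CBP.

\prf Let $E,F,\bar E,\bar F$ be as in \ref{mutual}. Then $\bar E$ and
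$\bar F$ satisfy the hypotheses of \ref{facts}(2). By \ref{facts}(1), a
type of rank $1$ which is not one-based has a non-forking extension whose
realisations are interalgebraic, over its base, with elements of $k$. Such
a type is thin. By \ref{defs}, any type analysable in finitely many steps
in these types is thin too. So $\bar E$ and $\bar F$ are thin over $C$,
and Theorem \ref{thin} applies to $\Cb(\bar E/\bar F)=\Cb(A/B)$.\qed
\end{para}

\section{Applications of the CBP}

\begin{para}\label{cbp}{\bf Corollary}.
Let $C\subseteq B$ be closed, and let $a$ be a tuple of finite U-rank over
$C$. Then the type of $\Cb(a/B)$ over $\acl(Ca)\cap B$ is $k$-internal,
and so is its type over $\acl(Ca)$.

\prf Apply \ref{main} with $A=\acl(Ca)$, noting that
$\Cb(a/B)\subseteq\Cb(A/B)$.\qed

\smallskip
If $a$ is thin over $C$, then \ref{thin} suffices, and \ref{facts} is not
used. Note also that the results proved in Section 2 of \cite{C} under the
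assumption of the CBP, such as the uniform CBP \cite[2.6]{C}, now apply to
all types of finite rank in $\U$; see \cite[2.13]{C}.
\end{para}

\begin{para}\label{dich}{\bf The dichotomy for thin types}.
As in \cite{PZ}, we recover \ref{facts}(1) for thin types from Theorem
\ref{thin} alone. Consider a thin type of rank $1$ over a closed set $C$,
which is not one-based. There are a finite tuple $a$ of realisations and a
closed $B\supseteq C$ such that $\Cb(a/B)$ is not contained in
$\acl(Ca)$. The type of $\Cb(a/B)$ over $\acl(Ca)$ is then non-algebraic
and $k$-internal. By \ref{sett}(4), $\Cb(a/B)$ lies in the definable
closure of realisations of the given type. That type is therefore
non-orthogonal to $k$.
\end{para}

\medskip
The next deduction is the usual one; see \cite{PZ} and \cite[2.7]{C}.

\begin{para}\label{gp}{\bf Proposition}.
Let $G$ be a group of finite U-rank, type-definable over a closed set $C$.
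Let $a\in G$, let $H$ be the left stabiliser of $tp(a/C)$, and let $d$ be
the canonical parameter of $Ha$ (possibly an infinite tuple). Then
$tp(d/C)$ is $k$-internal.

\prf Let $g$ be generic in $G$ over $Ca$, and let $b=ag$. Then $a\ind_Cg$
and $a\ind_Cb$. If $\mathbf r$ is the global non-forking extension of
$tp(a/C)$, then $b^{-1}\mathbf r$ is that of $tp(g^{-1}/\acl(Cb))$. An
automorphism over $C$ fixes $b^{-1}\mathbf r$ if and only if it fixes the
coset $Hb$. So $Hb$ is defined over $C$ and $\Cb(g/\acl(Cb))$. Since
$Ha=Hbg^{-1}$, Corollary \ref{cbp} shows that $tp(d/\acl(Cg))$ is
$k$-internal. As $d\in\dcl(Ca)$, this type does not fork over $C$.\qed
\end{para}

\medskip
When $G$ is a semi-abelian variety and $f$ is multiplication by $p$, the
following statement is part of Hrushovski's work \cite{H}. Here $G$ is
arbitrary. For instance, $G$ may be ${\mathbb G}_a^n$, with $f$ an isogeny
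given by additive polynomials without linear terms.

\begin{para}\label{ml}{\bf Theorem}.
Assume that the characteristic is $p>0$. Let $G$ be a connected algebraic
group and $f:G\to G$ an isogeny with zero differential, both defined over
$\U$. Put $G^\#=\bigcap_nf^n(G(\U))$. Let $X$ be an irreducible closed
subvariety of $G$ in which $X\cap G^\#$ is Zariski dense, and assume that
$gX\neq X$ for all $g\neq1$ in $G^\#$. Then there are a variety $X_0$
defined over $k$ and a dominant rational map $X_0\to X$ defined over $\U$.

\prf Let $C$ be a closed set over which $G$, $f$ and $X$ are defined. Let
$a\in G^\#$, and write $a=f^n(a_n)$ with $a_n\in G(\U)$. Then $a_n$ is
algebraic over $C(a)$. Since $f$ has zero differential, it factors through
the relative Frobenius, so $C(a)\subseteq C\cdot C(a_n)^{p^n}$. The latter
field is stable under the $D_\alpha$ with $\alpha<p^n$. Hence
$C\la a\ra\subseteq C(a)^{alg}$. Thus all elements of $G^\#$ are thin over
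$C$, and $G^\#$ has rank at most $\dim G$.

By saturation, some $a\in X\cap G^\#$ is a generic point of $X$ over $C$.
The stabiliser of $tp(a/C)$ in $G^\#$ preserves $X$, so it is trivial. By
\ref{gp}, there is a closed $S\supseteq C$ with $a\ind_CS$ and
$a\in\dcl(Sk)$. The compositum $Sk$ has $t$ as a $p$-basis, so it is
definably closed. Hence $a$ is rational over $S(c)$ for some finite tuple
$c$ in $k$. The $D$-field $S$ is linearly disjoint from $k$ over its own
constants, so the locus $X_0$ of $c$ over $S$ is defined over $k$. As $a$
is generic in $X$ over $S$, this gives the required map.\qed

\smallskip
Since $G^\#$ is thin, this proof does not depend on \ref{facts}.
\end{para}

\begin{para}{\bf Concluding remarks}.

(1) The rank hypothesis in \ref{main} cannot be dropped. Let $x,b_0,b_1$
be independent generic elements of $\U$, and let $A=\acl(x,b_1x+b_0)$ and
$B=\acl(b_0,b_1)$. Then $\Cb(A/B)$ contains $b_1$, which is generic over
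$A$. So $\Cb(A/B)$ is not even almost $k$-internal over $A$.

(2) For $b=\Cb(a/b)$, the second question of \cite[2.13]{C} also suggests
the base $C_0=\dcl(a)\cap\dcl(b)$. This base is too small in general. Work
in an ordinary differentially closed field, over a closed set named by
constants. Let $b,b'$ be independent realisations of a type of rank $1$
orthogonal to $k$, and let $a$ code the set $\{b,b'\}$. Then $tp(a/b)$ is
stationary, with canonical base $b$. Exchanging $b$ and $b'$ shows that
$C_0\subseteq\dcl(b)\cap\dcl(b')=\dcl(\emptyset)$. So $tp(b/C_0)$ is not
almost $k$-internal.

The answer becomes positive if $tp(b/a)$ is stationary as well. In that
case an element of $\acl(a)\cap\acl(b)$ has the same set of conjugates over
$a$, over $ab$ and over $b$, and this finite set is coded in $C_0$. Thus
$\acl(a)\cap\acl(b)=\acl(C_0)$. By \ref{cbp}, if $a$ has finite rank, the
strong type of $b$ over $C_0$ is $k$-internal.

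(3) Two things are not done here. We do not treat separably closed fields
of infinite degree of imperfection. And for types which are not thin, the
proof of \ref{main} in characteristic $p$ still depends on Zariski
geometries, through \ref{facts}(1).
\end{para}

\end{document}
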